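\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of uniform potential density for algebraic groups and elliptic K3 surfaces}
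\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two theorems of Lai and Nakahara say that an extension of bounded degree suffices to make rational points dense on connected algebraic groups of a given dimension and on elliptic K3 surfaces. We give short proofs of both. For K3 surfaces, we find the required multisection on the surface itself, without Tate--Shafarevich twists. The argument works over every field of characteristic zero, and reproves the potential density theorem of Bogomolov and Tschinkel for elliptic K3 surfaces.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sect:intro}

Rational points on a variety $X$ over a field $k$ are \emph{potentially dense} if $X(L)$ is Zariski dense for some finite extension $L/k$. Over number fields, this is known for abelian varieties \cite{HT00} and for elliptic K3 surfaces \cite{BT00}. Lai and Nakahara \cite{LN22} asked how large the extension has to be, and introduced the following notion.

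\begin{defn}
\emph{Uniform potential density} holds for a collection of varieties, possibly over different fields, if there is an integer $d$ such that each member $X/k$ has a dense set of rational points over some extension of $k$ of degree at most $d$.
\end{defn}

We give new proofs of their two main theorems. The first concerns algebraic groups.

\begin{thm}[{\cite[Theorem~1.2]{LN22}}]
\label{thm:groups}
For each $n$, the following collections satisfy uniform potential density:
\begin{itemize}
\item torsors under $n$-dimensional connected linear algebraic groups over infinite perfect fields;
\item $n$-dimensional connected algebraic groups over fields of characteristic zero.
\end{itemize}
\end{thm}

From \cite{LN22} we keep the use of Chevalley's theorem, Zarhin's trick, and Minkowski's bound $\bc_n$ for the orders of finite subgroups of $\GL(n,\bZ)$. For abelian varieties, we replace the Mordell--Lang theorem by the finiteness of the set of torsion points of bounded degree. For torsors, we split two maximal tori and apply Hilbert's Theorem~90, in place of the reduction to Tits's bounds for almost simple groups. This is a variant of the classical reduction to the normalizer of a torus; compare \cite[III, \S2.2]{Ser97} and the introduction of \cite{Tot04}.

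The second theorem is the harder one. Here an elliptic K3 surface is a K3 surface with a genus one fibration $\pi\colon X\to\bP^1$, which need not have a section.

\begin{thm}
\label{thm:K3}
Elliptic K3 surfaces over fields of characteristic zero satisfy uniform potential density, with $d=96\bc_{20}$.
\end{thm}

For number fields, this is \cite[Theorem~1.3]{LN22}, where the constant is $4608\bc_{20}$. As in \cite{BT98,BT00}, the task is to find a non-torsion multisection of genus at most one. This is easy if $X$ has a second elliptic fibration. The earlier general arguments known to us pass to a Tate--Shafarevich twist that dominates $X$. In \cite{BT00,Has03,LN22}, one then needs monodromy estimates for the genera of torsion multisections, and \cite{LN22} treats Kummer surfaces and Picard number $20$ separately. Gvirtz-Chen and Mezzedimi \cite[\S3]{GM24} choose a twist with two fibrations, using a finiteness theorem of Nikulin. Gong \cite{Gon26} uses twists with two fibrations for hyperk\"ahler varieties.

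We instead make use of the absence of a second fibration. It forces a congruence in the Picard lattice (Lemma~\ref{lemma:congruence}), which shows that a multisection $M$ of least degree can be chosen smooth and rational, and that it forms only Dynkin diagrams with proper parts of the fibers. If $M$ is not a section, it follows that $M$ is non-torsion. If $M$ is a section, it follows that there are at least four singular fibers, and a count of equations gives infinitely many multisections of genus at most one. Besides the twists, this removes the monodromy estimates, the two exceptional cases, the study of automorphisms, and Merel's theorem. No result of \cite{BT00} or \cite{LN22} is assumed.

\bigskip
\noindent
\textbf{Organization of the paper.}
The arithmetic input, all of it classical, is collected in \S\ref{sect:finite}. Theorem~\ref{thm:groups} is proved in \S\ref{sect:groups} and Theorem~\ref{thm:K3} in \S\ref{sect:K3}. These two sections are independent of each other.

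\section{Finite linear groups and torsion points}
\label{sect:finite}

By a theorem of Minkowski \cite{Min87}, the finite subgroups of $\GL(n,\bZ)$ have bounded order. Let $\bc_n$ be the largest such order. A continuous Galois action on a lattice of rank at most $n$ then becomes trivial over an extension of degree at most $\bc_n$. The signed permutation matrices show that $\bc_n\geq 2^n n!$.

In characteristic zero, it suffices to prove our theorems over finitely generated fields. Indeed, the given data descend to a finitely generated subfield $k_0\subset k$. If rational points are dense over $L_0/k_0$, then they are dense over a compositum $L_0k$, and $[L_0k:k]\leq[L_0:k_0]$. Since $\bQ_p$ has infinite transcendence degree, every finitely generated extension of $\bQ$ embeds into a \emph{$p$-adic field}, that is, a finite extension of $\bQ_p$.

\begin{lemma}
\label{lemma:finiteTorsion}
Let $A$ be an abelian variety over a finitely generated field $k\supset\bQ$. For each $d$, only finitely many torsion points of $A(\kbar)$ have degree at most $d$ over $k$.
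\end{lemma}

\begin{proof}
Embed $k$ into a $p$-adic field $K$, and $\kbar$ into $\overline{K}$. The field $K$ has finitely many extensions of degree at most $d$, so the points in question lie in $A(K')$ for a single $p$-adic field $K'$. This group has a torsion-free subgroup of finite index \cite{Mat55}.
\end{proof}

\begin{cor}
\label{cor:curves}
Let $C$ be a geometrically integral curve over a finitely generated field $k\supset\bQ$. Suppose that $C$ has geometric genus zero, or has geometric genus one and a smooth rational point. Then $C(L)$ is infinite for some $L/k$ of degree at most $2$.
\end{cor}

\begin{proof}
The smooth model of $C$ is a conic or an elliptic curve. A conic becomes $\bP^1$ over an extension of degree at most $2$. An elliptic curve has infinitely many points with $x$-coordinate in $k$, and one of them has infinite order by Lemma~\ref{lemma:finiteTorsion}.
\end{proof}

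The next lemma takes the place of Merel's theorem.

\begin{lemma}
\label{lemma:localTorsion}
For elliptic curves $E$ over a $p$-adic field $K$, the order of $E(K)_{\mathrm{tor}}$ is bounded in terms of $K$ and an upper bound for $|j(E)|$.
\end{lemma}

\begin{proof}
Let $v$ be the normalized valuation and $q$ the order of the residue field. In the usual filtration $E(K)\supset E_0(K)\supset E_1(K)\supset E_r(K)$, the successive indices are at most $\max\{4,-v(j(E))\}$, $2q+1$, and $q^{r-1}$. The group $E_r(K)$ is torsion-free for $r>v(p)/(p-1)$. See \cite[VII.6.1, VII.2.1, VII.2.2, IV.6.4]{Sil09}.
\end{proof}

\section{Uniform potential density for algebraic groups}
\label{sect:groups}

We treat abelian varieties and torsors under linear groups in turn, and then combine them.

\subsection{Abelian varieties}

Put $\ba_g=\prod_{r=1}^g 2^{8r}(8r)!$.

\begin{prop}
\label{prop:abelian}
Let $A$ be an abelian variety of dimension $g$ over a field $k$ of characteristic zero. For some $L/k$ of degree at most $\ba_g$, the group $A(L)$ has a Zariski dense subgroup generated by at most $g$ points.
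\end{prop}

\begin{proof}
We may assume that $k$ is finitely generated, and we argue by induction on $g$, the case $g=0$ being trivial. By Zarhin's trick \cite[Remark~16.12]{Mil86}, $B=(A\times A^\vee)^4$ has a principal polarization $\lambda$. The pullback of the Poincar\'e bundle by $(1,\lambda)$ is a line bundle on $B$ inducing $2\lambda$ \cite[Proposition~6.10]{MFK94}. Over $\kbar$, it is the square of a bundle inducing $\lambda$. It is therefore ample and base point free, with top self-intersection $d=2^{8g}(8g)!$ \cite[\S\S6, 16]{Mum70}. Hence $8g+1$ general sections define a finite morphism $B\to\bP^{8g}$ of degree $d$.

The fibers over $\bP^{8g}(k)$ show that points of degree at most $d$ are dense in $B$, and thus in $A$. By Lemma~\ref{lemma:finiteTorsion}, one such point $P\in A(\kbar)$ has infinite order. Over $k(P)$, let $A_1$ be the identity component of the Zariski closure of $\bZ P$. It is a nonzero abelian subvariety, in which a multiple of $P$ generates a dense subgroup. By Poincar\'e's reducibility theorem, there is an isogeny $A_1\times A_2\to A_{k(P)}$ with $\dim A_2<g$. Apply the induction hypothesis to $A_2$, and note that $d\,\ba_{g-1}=\ba_g$.
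\end{proof}

\subsection{Torsors under linear groups}

Let $G$ be a smooth connected linear algebraic group over a perfect field $k$. We use the following facts from \cite[11.3, 12.1, 15.5, 18.2, 18.3]{Bor91}. The group $G$ has a maximal torus $T$ defined over $k$, and all maximal tori are conjugate over $\kbar$. The centralizer of $T$ is $T\times U$, where $U$ is a successive extension of copies of $\bG_a$. If $k$ is infinite, then $G(k)$ is dense.

\begin{prop}
\label{prop:torsor}
Let $X$ be a torsor under a connected linear algebraic group $G$ of dimension at most $n$ over an infinite perfect field $k$. Then $X(L)$ is dense for some $L/k$ of degree at most $\bc_n^2$.
\end{prop}

\begin{proof}
Passing to the reduced schemes, we may assume that $G$ is smooth. Let $G$ act on the right, and let $G'=\Aut_G(X)$ be the twist of $G$ by $X$. Each $x\in X(\kbar)$ defines an isomorphism $\iota_x\colon G_{\kbar}\to G'_{\kbar}$ by the rule $\iota_x(g)x=xg$, and
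\[
  \iota_{xc}(g)=\iota_x(cgc^{-1})\qquad\text{for }c\in G(\kbar).
\]
Choose maximal tori $T\subset G$ and $T'\subset G'$ over $k$. By conjugacy, we can choose $x$ with $\iota_x(T)=T'$. Minkowski's bound, applied to the two character lattices, gives an extension $L/k$ of degree at most $\bc_n^2$ that splits both tori.

Every homomorphism between split tori is defined over the ground field. Hence $\iota_{\sigma x}$ and $\iota_x$ agree on $T$ for all $\sigma\in\Gal(\kbar/L)$. The cocycle defined by $\sigma x=xc_\sigma$ therefore takes values in the centralizer $T\times U$. But $H^1(L,T\times U)$ is trivial, by the multiplicative and additive forms of Hilbert's Theorem~90. Thus $X_L\cong G_L$, and $X(L)$ is dense.
\end{proof}

\subsection{Connected algebraic groups}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
The first part is Proposition~\ref{prop:torsor}. For the second, Chevalley's theorem presents the group $G$ as an extension of an abelian variety $A$ by a connected linear group $N$. By Proposition~\ref{prop:abelian}, over an extension of degree at most $\ba_n$ there are at most $n$ rational points generating a dense subgroup of $A$. The fibers of $G\to A$ over these points are $N$-torsors. By Proposition~\ref{prop:torsor}, they all have rational points over a field $L$ with $[L:k]\leq\ba_n\bc_n^{2n}$. The Zariski closure of $G(L)$ is then a subgroup that contains $N$ and maps onto $A$, so it equals $G_L$.
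\end{proof}

\section{Uniform potential density for elliptic K3 surfaces}
\label{sect:K3}

In this section, $\pi\colon X\to\bP^1$ is an elliptic K3 surface over a finitely generated field $k\supset\bQ$. We write $\Lambda=\Pic(X_{\kbar})$, denote the fiber class by $F$, and fix an ample divisor $H$ defined over $k$. We need only the following standard facts about $X_{\kbar}$; see \cite[Chapters~1 and~2, Remark~8.2.13, and \S\S11.1--11.2]{Huy16}.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K:RR}
The lattice $\Lambda$ is even of rank at most $20$, and $F$ is primitive. A class $D$ with $D^2\geq-2$ and $D\cdot F>0$ is effective. An integral curve has square at least $-2$, with equality exactly when it is smooth and rational.
\item\label{K:nef}
A class $E$ with $E^2=0$ and $E\cdot F>0$ can be made nef by a sequence of reflections $D\mapsto D+(D\cdot\delta)\delta$ with $\delta^2=-2$. A nonzero nef class of square zero is a positive multiple of the fiber class of an elliptic fibration.
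\item\label{K:fibers}
The singular fibers are non-multiple fibers from Kodaira's list, and their Euler numbers add up to $24$. In particular, they have at most $24$ components in total, all of geometric genus zero, and every fiber has a component of multiplicity one.
\end{enumerate}

\subsection{Non-torsion multisections and density}

A \emph{multisection} is an integral curve $C\subset X_{\kbar}$ whose \emph{degree} $C\cdot F$ is positive. Let $U\subset\bP^1$ be the locus of smooth fibers, let $J\to U$ be the relative Jacobian, and put $h=H\cdot F$. Consider the $k$-morphism
\[
  \varphi\colon \pi^{-1}(U)\longrightarrow J,
  \qquad
  P\longmapsto h[P]-H|_{X_{\pi(P)}}.
\]
On each geometric fiber it is multiplication by $h$, up to translation. Hence $T_n=\varphi^{-1}(J[n])$ is finite \'etale over $U$ for every $n\geq1$.

\begin{defn}
A multisection is \emph{torsion} if its part over $U$ lies in some $T_n$.
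\end{defn}

This notion depends on $H$ and differs slightly from the one in \cite{BT00}. The following criterion is that of Bogomolov and Tschinkel \cite{BT98,BT00}.

\begin{lemma}
\label{lemma:criterion}
Let $C$ be a non-torsion multisection of geometric genus at most one, defined over a finite extension $L/k$. If $C(L)$ is infinite, then $X(L)$ is dense.
\end{lemma}

\begin{proof}
Embed $L$ into a $p$-adic field $K$, and let $\widetilde{C}$ be the normalization of $C$. The set $\widetilde{C}(L)$ is either $\bP^1(L)$ or an infinite subgroup of the compact group $\widetilde{C}(K)$, so none of its points is $p$-adically isolated. Near one that lies over $U$, we find infinitely many $P\in C(L)$ on smooth fibers with bounded $j$-invariants. By Lemma~\ref{lemma:localTorsion}, a single integer $n$ kills the torsion of all the groups $J_{\pi(P)}(L)$. Since $C\cap T_n$ is finite, $\varphi(P)$ has infinite order for all but finitely many of these $P$. The point $P$ identifies $X_{\pi(P)}$ with $J_{\pi(P)}$ over $L$. Thus infinitely many fibers have infinitely many $L$-points.
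\end{proof}

When there are infinitely many candidates, the non-torsion condition needs no checking.

\begin{lemma}
\label{lemma:family}
Suppose that $X$ has infinitely many multisections of bounded degree and geometric genus at most one, each of which is defined and has a smooth rational point over some extension of $k$ of degree at most $d$. Then $X(L)$ is dense for some $L/k$ of degree at most $2d$.
\end{lemma}

\begin{proof}
Fix $t\in U(k)$. The given multisections meet $X_t$ in points $P$ of bounded degree over $k$. By Lemma~\ref{lemma:finiteTorsion}, only finitely many such $P$ have $\varphi(P)$ torsion. Two distinct torsion multisections are disjoint over $U$, because there they are components of a common smooth curve $T_n$. Hence only finitely many of the given multisections are torsion. Apply Corollary~\ref{cor:curves} and Lemma~\ref{lemma:criterion} to any of the others.
\end{proof}

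\subsection{Surfaces with only one elliptic fibration}
\label{subsect:unique}

Throughout \S\ref{subsect:unique}, we assume that $\pi$ is the only elliptic fibration on $X_{\kbar}$. By \ref{K:nef}, this means that every nef class of square zero is a multiple of $F$. Define $m\geq1$ by $F\cdot\Lambda=m\bZ$.

\subsubsection{A multisection of least degree}

The Picard lattices of these surfaces were determined in \cite{vG05} in rank two and, with computer assistance, in \cite{GM24} in general. We need only one property of them, which has a direct proof.

\begin{lemma}
\label{lemma:congruence}
If $D\in\Lambda$ and $D\cdot F=m$, then $D^2\equiv-2\pmod{2m}$.
\end{lemma}

\begin{proof}
The class $E=mD-\frac12(D^2)F$ satisfies $E^2=0$ and $E\cdot F=m^2$. By \ref{K:nef}, it is obtained from a positive multiple of $F$ by reflections. Each reflection preserves the coset $F+m\Lambda$, since $m$ divides $F\cdot\delta$. Thus $E=n(F+mA)$ for some $n\geq1$ and $A\in\Lambda$. Intersecting with $F$ gives $m=n(A\cdot F)$, so $n=1$ because $m$ divides $A\cdot F$. It follows that
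\[
  \bigl(1+\tfrac12D^2\bigr)F=m(D-A).
\]
As $F$ is primitive, $m$ divides $1+\frac12D^2$.
\end{proof}

There are effective divisors $D$ with $D\cdot F=m$: take any class of this degree, add a large multiple of $F$, and use \ref{K:RR}. Among them, we fix a divisor $M$ for which $M\cdot H$ is minimal.

\begin{lemma}
\label{lemma:M}
The divisor $M$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{M:field}
It is a smooth rational curve, defined over an extension of $k$ of degree at most $2^{20}$.
\item\label{M:Dynkin}
Let $\Gamma$ consist of $M$ and a set of fiber components that omits at least one component of each fiber. Then the dual graph of $\Gamma$ is a disjoint union of Dynkin diagrams of types $A$, $D$, $E$. In particular, the intersection matrix of $\Gamma$ is negative definite.
\end{enumerate}
\end{lemma}

\begin{proof}
Some component of $M$ is a multisection, necessarily of degree $m$. By minimality, $M$ equals this component. Next, we claim that
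\begin{equation}
\label{eqn:minimal}
  D\cdot F=m\quad\text{and}\quad D\cdot H=M\cdot H
  \qquad\Longrightarrow\qquad D^2\leq-2
\end{equation}
for $D\in\Lambda$. Otherwise $D^2\geq2m-2$ by Lemma~\ref{lemma:congruence}, so $(D-F)^2\geq-2$. Then $D-F$ is effective, contrary to the choice of $M$. Taking $D=M$ shows that $M$ is smooth and rational.

We count the Galois conjugates of $M$ by the usual midpoint argument for closest lattice vectors. If two distinct conjugates $M'$ and $M''$ were congruent modulo $2\Lambda$, then $D=\frac12(M'+M'')$ would have $D^2\geq-1$, contradicting \eqref{eqn:minimal}. So there are at most $|\Lambda/2\Lambda|\leq2^{20}$ conjugates, which proves \ref{M:field}.

Let $\Theta$ be a component of a reducible fiber. Lemma~\ref{lemma:congruence}, applied to $M+\Theta$, gives $M\cdot\Theta\equiv1\pmod m$. Since $0\leq M\cdot\Theta\leq m$, we get $M\cdot\Theta\leq1$. Two distinct components of a fiber also have intersection number at most one, unless they form the whole fiber. So $\Gamma$ consists of $(-2)$-curves, and its dual graph has no multiple edges. If such a graph is not a disjoint union of Dynkin diagrams, it contains an extended Dynkin diagram as a full subgraph. That subgraph supports a nonzero effective divisor orthogonal to each of its own components. This divisor is nef of square zero, so it is linearly equivalent to a multiple of $F$, and hence is a sum of whole fibers. This contradicts the choice of $\Gamma$.
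\end{proof}

\subsubsection{Fibrations without a section}

For generic members of certain families, Garbagnati and Salgado \cite{GS25} show that a smooth rational multisection is non-torsion by finding ramification on a smooth fiber. The following argument needs no genericity.

\begin{prop}
\label{prop:nontorsion}
If $m\geq2$, then $M$ is non-torsion.
\end{prop}

\begin{proof}
We work over $\kbar$. Select a component of multiplicity one in each fiber, and let $\Theta_1,\dots,\Theta_r$ be all the remaining fiber components. Let $V\subset X$ be the complement of the $\Theta_i$ and of the singular points of the irreducible fibers. Then $V\to\bP^1$ is smooth with integral fibers, and so is
\[
  Y=V\times_{\bP^1}M\longrightarrow M.
\]
In particular, $Y$ is a smooth integral surface. The projection $\nu\colon Y\to V$ is finite and flat of degree $m$. Let $\Sigma\subset Y$ be the diagonal copy of $M\cap V$, and put
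\[
  D=m\Sigma-\nu^*M.
\]
Then $\nu_*D=0$. Also $D\neq0$, since $\Sigma$ occurs in $D$ with coefficient $m-1$.

Suppose that $M$ is torsion. On the fiber $Y_P$ over a general point $P\in M$, the divisor $D$ restricts to $\sum_Q([P]-[Q])$, where $Q$ runs over $M\cap X_{\pi(P)}$. As $h([P]-[Q])=\varphi(P)-\varphi(Q)$, this class is killed by an integer $n\geq1$ independent of $P$. Hence $nD$ is principal on the generic fiber of $Y\to M$. All fibers are integral and $M\cong\bP^1$, so $nD\sim eY_P$ for some $e\in\bZ$. Applying $\nu_*$ gives $eF\sim0$ on $V$, so $eF$ lies in the sublattice of $\Lambda$ spanned by the $\Theta_i$. This sublattice is negative definite, so $e=0$. Therefore $nD$ is the divisor of a rational function $u$ on $Y$.

The function $u$ is regular outside $\nu^{-1}(M)$. So each coefficient of its characteristic polynomial over $\kbar(X)$ has its polar divisor supported on $M\cup\Theta_1\cup\dots\cup\Theta_r$. The polar divisor of a nonzero function has nonnegative square, being linearly equivalent to the divisor of zeros, with which it shares no component. By Lemma~\ref{lemma:M}\ref{M:Dynkin}, the coefficients have no poles and are constant. Thus $u$ is constant, which contradicts $D\neq0$.
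\end{proof}

\subsubsection{Fibrations with a section}

\begin{lemma}
\label{lemma:four}
If $m=1$, then $\pi$ has at least four singular fibers over $\kbar$.
\end{lemma}

\begin{proof}
Call a fiber \emph{large} if its Euler number is at least $5$. From a large fiber we can delete one component so that the others form, together with the section $M$, a tree with a trivalent vertex:
\begin{itemize}
\item for $\mathrm{I}_n$ with $n\geq5$, delete a component disjoint from the one that meets $M$;
\item for $\mathrm{I}_n^*$, $\mathrm{IV}^*$, and $\mathrm{III}^*$, delete a component of multiplicity one that does not meet $M$;
\item for $\mathrm{II}^*$, delete the end of multiplicity two.
\end{itemize}
A connected Dynkin diagram has at most one trivalent vertex. By Lemma~\ref{lemma:M}\ref{M:Dynkin}, at most one fiber is large.

If there were at most three singular fibers, one would therefore have Euler number at least $24-4-4=16$. It would be of type $\mathrm{I}_n$ with $n\geq16$ or $\mathrm{I}_n^*$ with $n\geq10$. Then $M$ and a proper part of this fiber would form the diagram $\widetilde{E}_8$, the tree with arms of lengths $1$, $2$, $5$. Its center is the component meeting $M$ in the first case, and the neighbor of that component in the second. This contradicts Lemma~\ref{lemma:M}\ref{M:Dynkin}.
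\end{proof}

We now deform the sum of $2M$ and four singular fibers while keeping four singular points. The idea of deforming a reducible curve goes back to Bogomolov and Mumford \cite[Appendix]{MM83}. Here the surface stays fixed, and the deformation can be written in coordinates.

\begin{prop}
\label{prop:bisections}
If $m=1$, then $X$ has infinitely many multisections of degree at most two and geometric genus at most one, each of which is defined and has a smooth rational point over an extension of $k$ of degree at most $2^{21}\cdot12^{12}$.
\end{prop}

\begin{proof}
Let $k_1$ be the field of definition of the section $M$, so that $[k_1:k]\leq2^{20}$. Choose a coordinate $t$ on $\bP^1$ such that the fiber at infinity is smooth. Over $k_1$, the surface has a Weierstrass model \cite[\S11.2]{Huy16}
\[
  y^2=f(x,t)=x^3+a(t)x+b(t),\qquad \deg a\leq8,\quad\deg b\leq12.
\]
We look for curves $\eps x=q(t)$, with $q$ a monic quartic, on which $f$ has four multiple zeros.

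Consider $\bA^{13}$, with coordinates $\eps$, the four lower coefficients of $q$, and $x_i,t_i$ for $1\leq i\leq4$. Let $Z$ be the locus where the $t_i$ are distinct and the twelve equations
\begin{equation}
\label{eqn:system}
  f(x_i,t_i)=0,\qquad
  q(t_i)=\eps x_i,\qquad
  q'(t_i)\,\frac{\partial f}{\partial x}(x_i,t_i)
    +\eps\,\frac{\partial f}{\partial t}(x_i,t_i)=0
\end{equation}
hold. When $\eps=0$, the middle equations say that $q=\prod(t-t_i)$. Then $q'(t_i)\neq0$, and the other equations say that $x_i$ is a multiple root of $f(x,t_i)$. So the points of $Z$ with $\eps=0$ correspond to the ordered quadruples of distinct singular fibers. They form a finite set, which is nonempty by Lemma~\ref{lemma:four}.

Let $Z_1$ be an irreducible component of $Z_{\kbar}$ through one of these points. There are twelve equations in thirteen variables, so $\dim Z_1\geq1$. Since the zero set of $\eps$ on $Z_1$ is finite and nonempty, $Z_1$ is a curve on which $\eps$ is nonconstant. Thus, for all but finitely many values $\eps\in\bQ^\times$, the fiber $Z_\eps$ contains a point that lies on $Z_1$ and on no other component. Such a point is isolated in $Z_\eps$. The equations \eqref{eqn:system} have degree at most $12$, so $Z_\eps$ has at most $12^{12}$ isolated points by B\'ezout's theorem. These are permuted by $\Gal(\kbar/k_1)$, so our point is defined over an extension $k_\eps/k_1$ of degree at most $12^{12}$.

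For this point, put $w(t)=f(q(t)/\eps,t)$. After discarding finitely many $\eps$, we may assume that $w$ has degree exactly $12$. By \eqref{eqn:system}, we have $w(t_i)=w'(t_i)=0$. So the curve $x=q(t)/\eps$ on the Weierstrass model is
\[
  y^2=w(t)=r(t)\prod_{i=1}^4(t-t_i)^2,\qquad\deg r=4.
\]
Its geometric components give multisections of degree at most two and geometric genus at most one. Choose a finite $t_0\in U(k)$ with $w(t_0)\neq0$. Over $k_\eps(\sqrt{w(t_0)})$, the curve has a smooth rational point above $t_0$, and the component through this point is defined. Different values of $\eps$ give different multisections, because $q(t)/\eps$ has leading coefficient $1/\eps$.
\end{proof}

\subsection{Proof of uniform potential density}

\begin{proof}[Proof of Theorem~\ref{thm:K3}]
As explained in \S\ref{sect:finite}, we may assume that $k$ is finitely generated. There are three cases.

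\smallskip
\emph{Case (a): $X_{\kbar}$ has a second elliptic fibration.}
Its fiber class $F'$ satisfies $F\cdot F'>0$ by the Hodge index theorem, and is Galois invariant over an extension $k_1/k$ of degree at most $\bc_{20}$. Some component $R$ of a singular fiber of $\pi$ has $R\cdot F'>0$. By \ref{K:fibers} and Corollary~\ref{cor:curves}, the curve $R$ is defined and has infinitely many rational points over an extension $k_2/k_1$ of degree at most $24\cdot2$. Each point of $R(k_2)$ lies on a unique member of the pencil $|F'|$, which is therefore defined over $k_2$. Since $R\cdot F'>0$, we obtain infinitely many members in this way. All but finitely many are smooth curves of genus one, and these are multisections of $\pi$ of degree $F\cdot F'$. Lemma~\ref{lemma:family} gives density over an extension of degree at most $96\bc_{20}$.

\smallskip
\emph{Case (b): the fibration is unique and $m\geq2$.}
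By Lemma~\ref{lemma:M}\ref{M:field} and Corollary~\ref{cor:curves}, the curve $M$ is defined and has infinitely many rational points over an extension $L/k$ of degree at most $2^{21}$. By Proposition~\ref{prop:nontorsion} and Lemma~\ref{lemma:criterion}, $X(L)$ is dense.

\smallskip
\emph{Case (c): the fibration is unique and $m=1$.}
Proposition~\ref{prop:bisections} and Lemma~\ref{lemma:family} give density over an extension of degree at most $2^{22}\cdot12^{12}$.

\smallskip
The bounds in the last two cases are smaller than $2^{20}\cdot20!\leq\bc_{20}$.
\end{proof}

\begin{rmk}
Avoiding twists also avoids a difficulty about their fields of definition. The twists in \cite[\S4.2.1]{LN22} come from the assertion that $H^1(\bP^1_k,\mathcal{J})[n]$ is infinite for every $n>1$, where $\mathcal{J}$ is the sheaf of sections of a Jacobian K3 surface $S$ over a number field $k$. This appears to fail in general. If $S_{\kbar}$ has only one section, the Hochschild--Serre sequence embeds $H^1(\bP^1_k,\mathcal{J})$ into $\Br(S_{\kbar})^{\Gal(\kbar/k)}$, which is finite by \cite[Theorem~1.2]{SZ08}. The proof above shows that the main theorem is unaffected.
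\end{rmk}

\end{document}
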